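\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\eps{\epsilon}
\def\tD{\widetilde\Delta}
\def\MS{\mathrm{MS}}
\DeclareMathOperator{\Res}{Res}

\title{A product formula for the $R^*$-operation\\ with generic numerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $R^*$-operation reduces the poles of a euclidean Feynman graph to integrals with fewer loops. Its extension to arbitrary numerators by Herzog and Ruijl is recursive, does not commute with the contraction of Lorentz indices, and has infrared counterterms which are not additive. We show that all three features can be removed. Once the $n$ lines of a graph are numbered, the ultraviolet and the infrared counterterm operations can be written as mutually inverse products of $n$ explicit factors, built from unsubtracted massless propagator integrals. We prove that the resulting operation gives a finite result for arbitrary masses, euclidean momenta, numerators and degrees of divergence. It contains no pole operator and respects contractions and integrand relations. At most $2^n$ chains of subgraphs contribute to an ultraviolet counterterm, and they need no infrared subtraction, even when their propagator integrals are infrared divergent. We also show how to recover the counterterms of minimal subtraction, and work out examples at two and three loops.
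\end{abstract}

\section{Introduction}

Most calculations in perturbative quantum field theory have to separate the divergent part of a Feynman integral from the rest. In dimensional regularisation, with $D=4-2\eps$, both ultraviolet (UV) and infrared (IR) divergences appear as poles in $\eps$. These poles are much simpler than the integral itself, and they suffice to determine beta functions and anomalous dimensions.

For UV divergences the separation is achieved by the $R$-operation \cite{BP,Hepp,Zimmermann}. The $R^*$-operation \cite{CT,CS,Chetyrkin} adds counterterms for the IR divergences of euclidean graphs. Together with infrared rearrangement (IRR) \cite{Vladimirov}, it expresses the UV counterterm of an $L$-loop graph through massless propagator integrals with at most $L-1$ loops. Herzog and Ruijl \cite{HR} turned it into an algorithm for individual graphs with arbitrary numerators, which was used to obtain the five-loop beta function for a general gauge group \cite{beta}. They work in the minimal subtraction (MS) scheme, where every counterterm is the result of a pole operator $K$. As they explain in detail, this has several drawbacks:
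\begin{enumerate}
\item[(i)] $K$ does not commute with index contraction. Because of these \emph{contraction anomalies}, tensors must be reduced from the innermost $K$ outwards, and the counterterm of a product of contracted graphs does not factorise.
\item[(ii)] The IR counterterm is not additive under integrand relations, and $R^*$ cannot simply be split into a UV and an IR step. Whether an additive scheme exists was left open.
\item[(iii)] The UV and IR counterterms have to be computed by a joint recursion.
\end{enumerate}

Several advances have followed. Beekveldt, Borinsky and Herzog \cite{BBH} formulated $R^*$ in a Hopf algebra and showed that, for logarithmic divergences, the two counterterm operations are inverse to each other. In the $R^*_{\rm ME}$-operation, described in \cite{ABHT}, the IR recursion is replaced by an asymptotic expansion. Both works keep the MS-scheme, and with it the nested $K$-operations. Very recently Salvatori \cite{Salvatori} and Schnetz \cite{Schnetz} have expressed the poles of general parametric integrals through regularised integrals over faces of a Newton polytope. These face integrals are of a different type from the dimensionally regularised integrals for which integration-by-parts (IBP) programs such as Forcer \cite{Forcer} are designed.

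In this work we construct an $R^*$-operation which has none of the drawbacks (i)--(iii), and whose terms are all ordinary Feynman integrals. For a graph with lines $1,\dots,n$ it reads
\begin{equation}
R^*G=(1-t_n)*\dots*(1-t_1)*G*(1+t_1)*\dots*(1+t_n)\,.
\label{eq:intro}
\end{equation}
The operation $t_e$ acts on a logarithmic vacuum graph whose first line is $e$. It cuts this line and divides the resulting bare propagator integral by $\eps$ times the number of loops of the vacuum graph. We prove that eq.~\eqref{eq:intro} is finite. It therefore gives the poles of any $L$-loop graph, in closed form, from integrals with at most $L-1$ loops. The price is a dependence of the counterterms on the order of the lines. This dependence drops out of the poles of $G$, and we shall see that some dependence on the momentum routing is unavoidable.

Section \ref{sec:div} fixes our conventions and describes the poles of a euclidean graph. In section \ref{sec:R} we define the new operation and prove its finiteness. The properties of its counterterms are derived in section \ref{sec:prop} and illustrated in section \ref{sec:app}. We compare with earlier methods in section \ref{sec:lit} and conclude in section \ref{sec:concl}. Abbreviations are collected in appendix \ref{app:gloss}, and two proofs are given in appendices \ref{app:res} and \ref{app:count}.

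\section{Divergences in euclidean Feynman graphs}
\label{sec:div}

\subsection{Conventions}
Let $G$ be a graph with $L$ loops and lines $1,\dots,n$. We use the same symbol for its integral,
\begin{equation}
G=\int\prod_{i=1}^L[dk_i]\,\frac{N}{\prod_{e}(q_e^2+m_e^2)^{\nu_e}}\,,\qquad
[dk]=\Gamma(D/2)\,\frac{d^Dk}{\pi^{D/2}}\,,\qquad \nu_e=a_e+\delta_e\,.
\label{eq:G}
\end{equation}
Here $q_e$ is the momentum of line $e$, $m_e\ge0$ is its mass, and the renormalisation scale is set to one. The external momenta are real and euclidean, and they are allowed to be exceptional. The numerator $N$ is any polynomial in momenta and masses. It may carry open indices, and its coefficients are regular at $\eps=0$. We take the integers $a_e$ to be positive, which can always be arranged by multiplying numerator and denominator by the same factors. The $\delta_e$ are analytic regulators \cite{Speer68}. They are needed only in the proofs and are set to zero afterwards.

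The definition of eq.~\eqref{eq:G} by analytic continuation is recalled in appendix \ref{app:res}. We shall use its standard properties \cite{Speer75,BM,Smirnov}:
\begin{enumerate}
\item[(i)] The integral is linear, and it respects contractions and the cancellation of numerators against propagators.
\item[(ii)] It does not depend on the momentum routing, and total derivatives integrate to zero.
\item[(iii)] The loop momenta may be integrated one after the other.
\item[(iv)] It vanishes if it has a scaleless factor.
\end{enumerate}

A subgraph $\gamma$ is a set of lines, and $G/\gamma$ is obtained by contracting them. A \emph{bridge} is a line which lies on no cycle. A graph without bridges is \emph{one-vertex-irreducible} (1VI) if any two of its lines lie on a common cycle. Adapting a term from \cite{Brown}, we call $\gamma$ \emph{mass-momentum spanning} (MM) if it contains all massive lines and the external momenta can be routed inside it. To a graph $H$ with $L_H$ loops, obtained from $G$ by deleting and contracting lines, we attach the linear form
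\begin{equation}
s_H=L_H\,\eps+\sum_{e\in H}\delta_e\,.
\end{equation}

\subsection{Cutting a logarithmic vacuum graph}
As in \cite{HR}, the building blocks of our counterterms are \emph{logarithmic tensor vacuum graphs} (LTVGs). An LTVG is a massless graph $H$ without external momenta whose integrand has degree $-4L_H$ in the loop momenta at $\delta=0$. Other vectors may occur in its numerator as spectators.

Let $e$ be a line of $H$ which is not a bridge, and choose $k_1=q_e$ as one of the loop momenta. Integrating over the others gives a massless propagator integral with $L_H-1$ loops and external momentum $k_1$. We average it over the direction of $k_1$ at $k_1^2=1$, call the result $P_e(H)$, and define
\begin{equation}
t_e(H)=\frac{P_e(H)}{s_H}\;\xrightarrow{\;\delta=0\;}\;\frac{P_e(H)}{L_H\,\eps}\,.
\label{eq:t}
\end{equation}
Equivalently, $t_e(H)$ is the integral of $H$ over the region $q_e^2>1$. Nothing is subtracted in $P_e(H)$, which in general has both UV and IR poles. If $H$ is not 1VI, then $P_e(H)$ has a scaleless factor and vanishes. The simplest examples are
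\begin{equation}
t_e\Big(\frac1{(k^2)^2}\Big)=\frac1\eps\,,\qquad
t_e\Big(\frac{k^\mu k^\nu}{(k^2)^3}\Big)=\frac{g^{\mu\nu}}{D\,\eps}\,.
\end{equation}
The second contracts to the first, which would fail if $1/D$ were replaced by $1/4$.

\subsection{UV and IR residues}
We need two facts about the poles of $G$ as a function of $\eps$ and the $\delta_e$. The first is the glue-and-cut symmetry \cite{BC}, and the second goes back to the analysis of Speer \cite{Speer68,Speer75}. Since we need them for arbitrary numerators and degrees of divergence, we prove both in appendix \ref{app:res}.
\begin{enumerate}
\item[(A)] On the hyperplane $s_H=0$, the value of $P_e(H)$ is the same for all lines $e$ which are not bridges. We denote it by $\rho(H)$. It vanishes if $H$ has a bridge or if the integrand is a total derivative.
\item[(B)] Near $\eps=\delta=0$, the only singularities of $G$ are simple poles on hyperplanes $s=0$, where $s=\ell\eps+\sum_{e\in S}\delta_e$ for a non-empty set of lines $S$ and an integer $\ell\ge1$. The residues are
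\begin{equation}
\Res_s G=\sum_{\gamma:\;s_\gamma=s}\rho(\gamma)*G/\gamma\;-\sum_{\gamma\ \mathrm{MM}:\;s_{G/\gamma}=s}\gamma*\rho(G/\gamma)\,.
\label{eq:res}
\end{equation}
\end{enumerate}
The first sum is of UV origin. In it the propagators of $\gamma$ are Taylor expanded in their masses and in the momenta which flow through $\gamma$ from outside. We keep the terms which are logarithmic in the loop momenta of $\gamma$, apply $\rho$, and integrate the resulting polynomial with $G/\gamma$. The second sum is of IR origin. There the external momenta are routed inside $\gamma$, whose propagators are expanded in the loop momenta of $G/\gamma$. We keep the terms which are logarithmic in these, apply $\rho$, and integrate over the loop momenta of $\gamma$.

\section{The ordered $R^*$-operation}
\label{sec:R}

\subsection{Chains of subgraphs}
\label{sec:chains}
We first extend the $*$-product to any number of factors. A \emph{chain} is a sequence
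\begin{equation}
\emptyset=\gamma_0\subset\gamma_1\subset\dots\subset\gamma_r=G\,,\qquad H_i=\gamma_i/\gamma_{i-1}\,,
\end{equation}
in which one of the \emph{layers} $H_i$ is marked. The marked layer $H_c$ is the \emph{remaining graph}. It may be empty, and $\gamma_c$ must be MM. The layers with $i<c$ are called UV and those with $i>c$ are called IR. They are non-empty, and the line with the smallest number in each of them is its \emph{pivot}.

The value of a chain is defined in three steps.
\begin{enumerate}
\item[(i)] Choose loop momenta $k^{(i)}$ for $H_i$ which flow inside $\gamma_i$, and route the external momenta inside $\gamma_c$. We require that the momentum of each pivot is exactly one of the loop momenta of its own layer. Such a routing is obtained by choosing in every layer a spanning forest which avoids the pivot, and taking the momenta of the other lines as loop momenta.
\item[(ii)] Taylor expand the propagators of each layer in the loop momenta of all later layers. Those of the UV layers are also expanded in the masses and external momenta. Keep the terms which are logarithmic in $k^{(i)}$ for every $i\ne c$. Power counting bounds the orders of the expansions, so finitely many terms remain.
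\item[(iii)] The denominators have now factorised. Integrate over $k^{(c)}$, and apply to each other layer the operation \eqref{eq:t} for its pivot.
\end{enumerate}
If some line is left with neither momentum nor mass in its own layer, the chain is scaleless and we give it the value zero. This happens in particular if a UV or IR layer has a bridge.

The value does not depend on the choices made in step (i). Any two of them are related by substitutions $k^{(i)}\to A_ik^{(i)}+u_i$ which leave the pivot momenta fixed. Here $A_i$ is unimodular, and $u_i$ is a combination of later loop momenta and, for $i\le c$, external momenta. The matrices $A_i$ and a shift of $k^{(c)}$ by external momenta commute with step (ii), and are ordinary changes of variables in step (iii). Any other shift acts on the Taylor series as $\exp(u_i\cdot\partial/\partial k^{(i)})$. It changes each coefficient by total derivatives with respect to loop momenta which are not pivot momenta, and these integrate to zero.

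We now write
\begin{equation}
t_{e_1}*\dots*t_{e_{c-1}}*G*t_{e_{c+1}}*\dots*t_{e_r}
\label{eq:word}
\end{equation}
for the sum of the values of all chains with the indicated pivots. Products of sums of such letters are multiplied out, keeping the order of the factors. A line belongs to only one layer, so
\begin{equation}
t_e*\dots*t_e=0\,.
\label{eq:nil}
\end{equation}

\subsection{Definition of the ordered $R^*$-operation}
We define the UV and IR counterterm operations by
\begin{equation}
\Delta=(1-t_n)*\dots*(1-t_2)*(1-t_1)\,,\qquad
\tD=(1+t_1)*(1+t_2)*\dots*(1+t_n)\,,
\label{eq:Delta}
\end{equation}
and set
\begin{equation}
R^*G=\Delta*G*\tD=\sum_{\substack{\gamma\subset\gamma'\\ \gamma'\ \mathrm{MM}}}\Delta(\gamma)*\gamma'/\gamma*\tD(G/\gamma')\,.
\label{eq:Rstar}
\end{equation}
In the second form we have collected the chains whose UV layers fill $\gamma$ and whose IR layers fill $G/\gamma'$. Thus $\Delta(\gamma)$ is a sum over chains with decreasing pivots, with a minus sign for each layer, and $\tD(G/\gamma')$ is a sum over chains with increasing pivots. By construction $\Delta(\gamma)$ is a polynomial in the masses of $\gamma$ and in the momenta entering it, while $\tD$ acts by differentiation at vanishing soft momenta. Both are therefore local in the usual sense.

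Our main result is the following.
\begin{quote}
\emph{For every integral of the form \eqref{eq:G} and every numbering of its lines, $R^*G$ is holomorphic at $\eps=\delta=0$. Hence in dimensional regularisation}
\begin{equation}
KG=K\big(G-\Delta*G*\tD\big)\,.
\label{eq:KG}
\end{equation}
\end{quote}
The chain with a single layer cancels on the right hand side. Every other chain consists of bare massless propagator integrals and a remaining graph, each with at most $L-1$ loops.

\subsection{Proof of finiteness}
We show that all residues of $R^*G$ vanish. Fix a form $s=\ell\eps+\sum_{e\in S}\delta_e$ and let $m$ be the first line of $S$. We admit one more letter $\rho$ in eq.~\eqref{eq:word}. It stands for a layer with lines $S$ and $\ell$ loops, to which we apply $\rho$ in place of $t$. By (A), $\rho$ annihilates all total derivatives, so the argument of section \ref{sec:chains} shows that later momenta may be routed through this layer in any way. Since $\rho$ and $t_m$ both require the line $m$, we have
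\begin{equation}
\rho*t_m=t_m*\rho=0\,.
\label{eq:nil2}
\end{equation}

The value of a chain is a finite sum of products with one factor per layer. The poles of a factor involve only the regulators of its own lines, so at most one factor is singular at $s=0$. Therefore $\Res_s$ acts on eq.~\eqref{eq:word} by the Leibniz rule.

To find its action on one letter we apply eq.~\eqref{eq:res} to the corresponding layer. Each term of that equation splits the layer in two, and it equals the value of the refined chain. Indeed, a Taylor expansion in two steps agrees with the expansion in one step. Moreover, a term which is logarithmic in a whole layer and in one of its two parts is also logarithmic in the other part. If a chain vanishes because a line has neither momentum nor mass, then so do its refinements, and there is nothing to check.

A subgraph $h$ of the remaining graph is MM in $H_c$ exactly if $\gamma_{c-1}\cup h$ is MM in $G$. Eq.~\eqref{eq:res} thus gives
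\begin{equation}
\Res_s G=\rho*G-G*\rho\,.
\label{eq:resG}
\end{equation}
For a layer $H$ with pivot $e$ there are three cases.
\begin{enumerate}
\item[(i)] If $e>m$, then $H$ does not contain the line $m$, and there is no pole.
\item[(ii)] If $e=m$, then $P_e(H)$ has no pole at $s=0$. Its poles are those of the propagator graph $H\setminus e$ and do not involve $\delta_e$. The factor $1/s_H$ is singular if $s_H=s$, and by (A) the residue is $\rho(H)$.
\item[(iii)] If $e<m$, then $s_H\neq s$, and we apply eq.~\eqref{eq:res} to $H\setminus e$. A UV term splits off a subgraph $h\not\ni e$ and leaves the layer $H/h$ with pivot $e$. An IR term keeps a subgraph which connects the two ends of $e$. Together with $e$ it forms a layer $h$ in which the pivot $e$ is not a bridge, and $H/h$ is split off. On $s=0$ the factor $1/s_H$ equals $1/s_{H/h}$ in the first case and $1/s_h$ in the second. Conversely, since $e<m$, merging a $\rho$-layer with an adjacent layer of pivot $e$ always gives a layer of pivot $e$.
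\end{enumerate}
In summary,
\begin{equation}
\Res_s t_e=\begin{cases}\rho*t_e-t_e*\rho\,,& e<m\,,\\ \rho\,,& e=m\,,\\ 0\,,& e>m\,.\end{cases}
\label{eq:rest}
\end{equation}

The rest is algebra, and we omit the symbol $*$. Write $\tD=A(1+t_m)C$, where $A$ contains the factors with $e<m$ and $C$ those with $e>m$. By eq.~\eqref{eq:rest} the residue of $A$ is the commutator $\rho A-A\rho$, and that of $C$ is zero. Using eq.~\eqref{eq:nil2} we find
\begin{equation}
\Res_s\tD=(\rho A-A\rho)(1+t_m)C+A\rho\,C=\rho\,\tD-A\rho\,t_m\,C=\rho\,\tD\,.
\end{equation}
In the same way, with $\Delta=C'(1-t_m)A'$,
\begin{equation}
\Res_s\Delta=-C'\rho A'+C'(1-t_m)(\rho A'-A'\rho)=-C't_m\,\rho A'-\Delta\rho=-\Delta\rho\,.
\end{equation}
Together with eq.~\eqref{eq:resG} this gives
\begin{equation}
\Res_s\big(\Delta\,G\,\tD\big)=-\Delta\rho\,G\,\tD+\Delta(\rho\,G-G\rho)\tD+\Delta\,G\rho\,\tD=0\,.
\end{equation}

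Near the origin, $R^*G$ is a holomorphic function divided by a product of distinct linear forms $s$. We have shown that this function vanishes on each hyperplane $s=0$, so it is divisible by each of the forms. Hence $R^*G$ is holomorphic. Since $\ell\ge1$, none of the forms vanishes at $\delta=0$ and $\eps\ne0$. The regulators can therefore be removed in every term separately, which completes the proof.

\section{Properties of the counterterms}
\label{sec:prop}
From now on we set $\delta=0$.

\subsection{Contraction, additivity and factorisation}
\label{sec:contr}
\begin{enumerate}
\item[(i)] \emph{Contraction.} The value of a chain is obtained by Taylor expansion and $D$-dimensional integration alone. Hence $\Delta$, $\tD$ and $R^*$ commute with index contractions and with multiplication by functions of $D$. Feynman rules may be contracted at the start, and tensors may be reduced with ordinary projectors at any stage.

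\item[(ii)] \emph{Additivity.} For the same reason the value of a chain depends linearly on the integrand, regarded as a rational function of the momenta. For integrands on the same numbered lines we thus have
\begin{equation}
\Delta(G_1+G_2)=\Delta(G_1)+\Delta(G_2)\,,\qquad \tD(G_1+G_2)=\tD(G_1)+\tD(G_2)\,.
\end{equation}
This includes relations in which dot products cancel propagators, a cancelled line keeping its place in the numbering. The question left open in \cite{HR} therefore has a positive answer.

\item[(iii)] \emph{Inversion.} Eq.~\eqref{eq:nil} implies $(1-t_e)*(1+t_e)=(1+t_e)*(1-t_e)=1$. Consequently, for all numerators and degrees of divergence,
\begin{equation}
\Delta*\tD=\tD*\Delta=1\,.
\label{eq:inv}
\end{equation}

\item[(iv)] \emph{Cutvertex rule.} Let $G_1$ and $G_2$ share at most one vertex. Then
\begin{equation}
\Delta(G_1G_2)=\Delta(G_1)\Delta(G_2)\,,\qquad \tD(G_1G_2)=\tD(G_1)\tD(G_2)\,,
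\label{eq:cutv}
\end{equation}
even if their numerators are contracted with each other. A non-vanishing layer is 1VI and so belongs to one of the two factors. The sequence of the layers is fixed by their pivots. Chains of $G_1G_2$ therefore correspond to pairs of chains of $G_1$ and $G_2$, and the Taylor expansions act on the two factors separately.

\item[(v)] \emph{Commutativity.} Let $RG=\Delta*G$ and $\widetilde RG=G*\tD$, with the remaining graph left unintegrated. Then
\begin{equation}
R^*=\widetilde R\,R=R\,\widetilde R\,,
\end{equation}
because the Taylor expansions can be carried out in either order. When $\widetilde R$ acts first, the soft momenta must avoid the UV pivots which appear afterwards. To ensure this we route them through the spanning forest of $\gamma'$ which is built greedily from the last line to the first. A UV pivot is the first line of a bridgeless subgraph $\gamma_i$. It is thus the first line of some cycle and never belongs to this forest.
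\end{enumerate}

What has been given up is the invariance of the counterterms under shifts of the pivot momentum. This cannot be avoided. Shifting $k$ in the linearly divergent integrand $k^\nu/(k^2)^2$ produces the logarithmic term $\partial^\mu[k^\nu/(k^2)^2]$, whose trace is $-2\eps/(k^2)^2$. An operation with the properties (i) and (ii) which is also shift invariant must therefore annihilate $1/(k^2)^2$. This conflict is well known, see e.g.\ \cite{Bruque}. The MS-scheme resolves it by giving up (i).

\subsection{IRR without infrared counterterms}
\label{sec:irr}
In $\Delta(G)$ the line $1$ must belong to the last layer. Separating the last factor of eq.~\eqref{eq:Delta}, we obtain
\begin{equation}
\Delta(G)=-\sum_{\gamma\not\ni1}\Delta(\gamma)*t_1(G/\gamma)\,,
\label{eq:IRR}
\end{equation}
where $\gamma$ runs over the bridgeless subgraphs, including the empty one, for which $G/\gamma$ is 1VI. Only the term $\gamma=\emptyset$ needs propagator integrals with $L-1$ loops.

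Eq.~\eqref{eq:IRR} is an IR rearrangement in which the only scale is attached to the line $1$. It holds whichever line is numbered first, and however IR divergent the cut graphs are. The reason is as follows. In the usual procedure each IR counterterm multiplies a UV subtracted subgraph which carries the scale, and so contains the line $1$. But this line is also the first line of that subgraph. The UV subtracted subgraph is then a term of
\begin{equation}
\Delta*(1+t_1)=(1-t_n)*\dots*(1-t_2)\,,
\end{equation}
and it vanishes, since no chain on the right hand side contains the line $1$.

The closed form \eqref{eq:Delta} is also short. Suppose that the $L$ lines outside some spanning forest are numbered first. Every cycle contains one of them, so only they can be UV pivots, and
\begin{equation}
RG=(1-t_L)*\dots*(1-t_1)*G
\end{equation}
has just one factor per loop momentum. In appendix \ref{app:count} we prove that for any numbering the numbers of non-vanishing chains are at most
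\begin{equation}
2^n\ \text{ in }\ \Delta(G)\,,\qquad 4^n\ \text{ in }\ \tD(G)\,,\qquad 7^n\ \text{ in }\ R^*G\,.
\label{eq:count}
\end{equation}
No exponential bound holds for Zimmermann's forests. For example, the banana graph of $L+1$ parallel lines has $(L+1)!/2$ maximal forests. In eq.~\eqref{eq:IRR} its quotient $G/\gamma$ is either $G$ or the single line $1$, so that $\Delta(G)$ consists of only $L$ chains.

If a scheme is wanted which does not refer to a numbering, one can average over all of them. As $\Delta(\gamma)$ and $\tD(G/\gamma')$ involve disjoint sets of lines, they are averaged independently. The averaged counterterm obeys
\begin{equation}
\overline\Delta(G)=-\frac1n\sum_{e}\sum_{\gamma\not\ni e}\overline\Delta(\gamma)*t_e(G/\gamma)\,,
\end{equation}
where $e$ serves as the pivot of $G/\gamma$.

\subsection{Conversion to the MS-scheme}
Eq.~\eqref{eq:KG} gives the poles of a Green function, from which its renormalisation constants follow as in \cite{HR}. We can also recover the MS counterterm $\Delta_\MS(G)$ of a single one-particle-irreducible graph, whose numerator is a product of line and vertex factors. Recall that $\Delta_\MS$ is a polynomial in momenta and masses with pure poles as coefficients, and that it is multiplicative over connected components. When all lines are massive, the sum $\sum_\gamma\Delta_\MS(\gamma)*G/\gamma$ over bridgeless subgraphs is finite \cite{BM,CK}.

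Let us evaluate $\tD$ with all its layers treated as UV layers, so that it also gives a polynomial. We claim that
\begin{equation}
\Delta_\MS(G)=-K\sum_{\gamma\ne G}\Delta_\MS(\gamma)*\tD(G/\gamma)\,.
\label{eq:MS}
\end{equation}
It suffices to show that $f=\Delta_\MS*\tD$ is finite. As $f$ is polynomial in the masses, we may assume that all lines are massive, and then $R^*=R$. Inserting eq.~\eqref{eq:inv} gives
\begin{equation}
\sum_\gamma\Delta_\MS(\gamma)*G/\gamma=f(G)+\sum_{\gamma\ne G}f(\gamma)*R(G/\gamma)\,.
\end{equation}
By eq.~\eqref{eq:cutv}, $f(\gamma)$ is a product over the components of $\gamma$. For $\gamma\neq G$ it is finite by induction on the number of loops. Our main result, applied to $G/\gamma$ with this polynomial inserted, shows that every term of the last sum is finite. The left hand side is finite too, and hence so is $f(G)$.

\section{Applications of $R^*$}
\label{sec:app}
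We apply the method to banana graphs, where all results can be compared with a direct integration. With our measure the one-loop propagator integral at unit momentum is
\begin{equation}
B(a,b)=\Gamma(D/2)\,\frac{\Gamma(D/2-a)\,\Gamma(D/2-b)\,\Gamma(a+b-D/2)}{\Gamma(a)\,\Gamma(b)\,\Gamma(D-a-b)}\,.
\end{equation}
Writing $\simeq$ for equality up to a factor $1+\mathcal O(\eps^3)$, we have
\begin{equation}
B(1,1)\simeq\frac{1-\eps}{\eps(1-2\eps)}\,,\qquad B(2,1+j\eps)\simeq-\frac{1-\eps}{\eps}\,.
\end{equation}

\subsection{Counterterms from a single chain}
Let $G_L$ be the logarithmic $L$-loop banana graph with $a_1=a_2=1$ and with all other propagators squared. It has nested and overlapping UV subdivergences, and after cutting the line $1$ every squared propagator is IR divergent. However, all subgraphs which avoid the line $1$ are UV convergent. Eq.~\eqref{eq:IRR} therefore has a single term,
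\begin{equation}
\Delta(G_L)=-t_1(G_L)=-\frac1{L\eps}\prod_{j=0}^{L-2}B(2,1+j\eps)\,.
\end{equation}
At the lowest orders this gives
\begin{equation}
\Delta(G_1)=-\frac1\eps\,,\quad
\Delta(G_2)=\frac1{2\eps^2}-\frac1{2\eps}+\mathcal O(\eps)\,,\quad
\Delta(G_3)=-\frac1{3\eps^3}+\frac2{3\eps^2}-\frac1{3\eps}+\mathcal O(1)\,.
\end{equation}
The poles are the MS counterterms listed in \cite{HR}, up to the overall sign used in that list. They agree here because the subcounterterms coincide with those of the MS-scheme to a sufficient order in $\eps$. In general one has to use eq.~\eqref{eq:MS}.

\subsection{Numerators and power divergences}
We turn to two graphs which are used in \cite{HR} to exhibit the interplay of UV and IR power divergences:
\begin{equation}
G_a=\int\frac{[dq_1][dq_2]\;q_1\cdot q_2}{(q_1^2)^3\,q_2^2\,q_3^2}\,,\qquad
G_b=\int\frac{[dq_1][dq_2][dq_3]}{(q_1^2)^3\,q_2^2\,q_3^2\,q_4^2}\,.
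\end{equation}
In both cases $\sum_eq_e=Q$ and $Q^2=1$. The IR divergence of the line $1$ and the UV divergence of its complement $h$ are linear in $G_a$ and quadratic in $G_b$.

Contracting any loop leaves only massless tadpoles. A chain with a UV layer thus survives only if its remaining graph is empty. By power counting, the only possible IR layer is the line $1$. The chains in which $h$ is UV, and is followed by the line $1$ either as a UV or as an IR layer, have the same logarithmic term and opposite signs. They cancel, and we are left with
\begin{equation}
R^*G=G-t_1(G)+h*t_1(\{1\})\,.
\label{eq:banana}
\end{equation}

For $G_a$ we put $k=q_1$. The integral over $h$ turns the numerator into
\begin{equation}
\tfrac12B(1,1)\;k\cdot(Q-k)\,\big((Q-k)^2\big)^{-\eps}\,.
\end{equation}
Setting $Q=0$ gives $t_1(G_a)=-B(1,1)/(4\eps)$. The term of second order in $k$ averages to $\frac12B(1,1)(-1+2\eps/D)\,k^2$, which determines the last term of eq.~\eqref{eq:banana}. Hence
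\begin{equation}
KG_a=K\left[\frac{B(1,1)}{\eps}\Big(\frac{1-\eps}{2-\eps}-\frac14\Big)\right]=\frac1{4\eps^2}\,.
\end{equation}
This agrees with the direct result
\begin{equation}
G_a=\frac{B(1,1)}4\big[B(3,\eps)-B(2,\eps)-B(3,\eps-1)\big]\simeq\frac{(1-\eps)^3}{4\eps^2(1-3\eps)}\,.
\end{equation}

It is instructive to repeat the calculation with the line $2$ placed first in the order. The overall counterterm then comes from an IR divergent cut, and $R^*G_a-G_a$ consists of the three terms
\begin{equation}
\begin{gathered}
-t_2(G_a)\simeq-\frac{1-\eps^2}{4\eps^2}\,,\qquad
-t_2(h)*t_1(\{1\})=\frac{1}{(2-\eps)\eps^2}\,,\\
h*t_1(\{1\})=-\frac{(1-\eps)B(1,1)}{(2-\eps)\eps}\,.
\end{gathered}
\end{equation}
In the second of these the momentum $Q-k$ must be routed through the line $3$, since the line $2$ is the pivot. The poles add up to $-1/(4\eps^2)$, as they should.

For $G_b$ the integral over $h$ is $\sigma\,((Q-k)^2)^{1-2\eps}$, with
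\begin{equation}
\sigma=B(1,1)B(1,\eps)=-\frac1{4\eps}-\frac98+\mathcal O(\eps)\,.
\end{equation}
Eq.~\eqref{eq:banana} now gives
\begin{equation}
KG_b=K\left[\sigma\Big(\frac1{3\eps}-\frac{(1-2\eps)(2-3\eps)}{(2-\eps)\eps}\Big)\right]=\frac1{6\eps^2}\,.
\end{equation}
The bracket multiplying $\sigma$ is $-2/(3\eps)+3+\mathcal O(\eps)$. This matches the expansion of $B(3,2\eps-1)$ in the exact result $G_b=\sigma B(3,2\eps-1)$.

\section{Discussion of the literature}
\label{sec:lit}
We now compare the ordered operation with the methods closest to it.
\begin{itemize}
\item \textbf{Inverse counterterm operations}

Chetyrkin \cite{Chetyrkin} treated exceptional momenta and expressed the IR counterterms of the MS-scheme through the inverse $R^{-1}$-operation. The formulation as an inverse under convolution, for logarithmic graphs, is due to \cite{BBH}. The existence of a relation like eq.~\eqref{eq:inv} is therefore not new. In our scheme, however, both operations are given explicitly, and the relation holds for contracted numerators and survives the cancellation of propagators.

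\item \textbf{Expansions in place of IR counterterms}

The $R^*_{\rm ME}$-operation \cite{ABHT} and the method based on the operator product expansion \cite{HJL} also avoid the IR recursion. They do so by means of asymptotic expansions, and still determine the UV counterterms by taking pole parts order by order. Eq.~\eqref{eq:IRR} contains neither IR correction terms nor a pole operator.

\item \textbf{Ordered subtractions}

Finite parts which depend on an order are familiar from analytic renormalisation \cite{Speer68} and from iterated cut-off integrals \cite{MP}. The formulae of Salvatori \cite{Salvatori}, for logarithmic divergences, and of Schnetz \cite{Schnetz}, for all degrees, also rest on an order of the variables. The former is derived with sharp cut-offs similar to the one behind eq.~\eqref{eq:t}. These formulae apply to a wider class of integrals than ours and also deliver finite parts. Their terms are labelled by the divergent cones of a fan, and are parametric integrals which are regularised after expansion in $\eps$. In eq.~\eqref{eq:Rstar} only chains with monotonic pivots appear, the counterterms are local in momentum space, and every factor can be reduced by IBP identities. We expect the two types of formula to be related by an inversion, but have not worked this out.

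\item \textbf{Product formulae and one-scale schemes}

Berg\`ere and Zuber \cite{BZ} wrote the $R$-operation as a product of Taylor subtractions, with one factor for each subgraph. Our product has one factor for each line and includes the IR subtractions. Non-minimal counterterms given by single-scale integrals are used in \cite{BK,KP}, where the scale has to be placed so that no IR divergence arises. No such condition is needed here.
\end{itemize}

\section{Conclusions and outlook}
\label{sec:concl}
We have given a closed form for the $R^*$-operation on euclidean graphs with generic numerators and proved that it removes all poles. As in \cite{HR}, the poles of an $L$-loop graph follow from integrals with at most $L-1$ loops. The recursion, the nested pole operators and the contraction anomalies are absent, both counterterm operations are additive, and IR rearrangement no longer needs IR counterterms.

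Some limitations remain. The scheme is not minimal, and its counterterms need not respect Ward identities. In a gauge theory it should therefore be used through eq.~\eqref{eq:KG} or eq.~\eqref{eq:MS}, whose results do not depend on it. Taylor expansions and tensor reductions are still required, so the bounds \eqref{eq:count} count chains and not scalar integrals. We have not implemented the method and make no claim about running times. In an implementation the numbering may be chosen freely for each integral in eq.~\eqref{eq:KG}. It would be interesting to exploit this freedom, both as a check and to select the propagator integrals which are cheapest to reduce.

\appendix

\section{Glossary}
\label{app:gloss}
\begin{description}
\item[1VI] One-vertex-irreducible
\item[IBP] Integration by parts
\item[IR, UV] Infrared, ultraviolet
\item[IRR] Infrared rearrangement
\item[LTVG] Logarithmic tensor vacuum graph
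\item[MM] Mass-momentum spanning
\item[MS] Minimal subtraction
\end{description}

\section{Residues of graphs with generic numerators}
\label{app:res}
Here we prove the statements (A) and (B). The integral \eqref{eq:G} is defined by
\begin{equation}
G=\int_0^\infty\prod_e\frac{d\alpha_e\,\alpha_e^{\nu_e-1}}{\Gamma(\nu_e)}\;I(\alpha)\,,\qquad
I(\alpha)=\int\prod_i[dk_i]\;N\,e^{-\sum_e\alpha_e(q_e^2+m_e^2)}\,,
\end{equation}
where the Gaussian integral is evaluated by Wick's theorem with $g^\mu{}_\mu=D$. The parameter space is divided into Hepp sectors, and the integral is continued analytically in each of them.

Relabel the lines so that a given sector is
\begin{equation}
\alpha_1<\dots<\alpha_r<1<\alpha_{r+1}<\dots<\alpha_n\,.
\end{equation}
Denote the ratios of consecutive members of this sequence by $x_1^2,\dots,x_r^2,y_{r+1}^2,\dots,y_n^2$. They range over the unit cube. With $\gamma_j=\{1,\dots,j\}$, the limit $x_j\to0$ sends the parameters of $\gamma_j$ to zero, and $y_j\to0$ sends those of $G/\gamma_{j-1}$ to infinity.

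Build a spanning forest $T$ greedily, starting from the smallest parameter, and take the momenta $k_f$ of the lines $f\notin T$ as loop momenta. For $e\in T$ we then have $q_e=\sum_fc_{ef}k_f+p_e$, where $p_e$ is external and $c_{ef}\ne0$ only if $\alpha_e<\alpha_f$. After the substitution $k_f\to k_f/\sqrt{\alpha_f}$ the exponent is minus
\begin{equation}
|k|^2+|bk+v|^2+\sum_e\alpha_em_e^2\,,\qquad b_{ef}=c_{ef}\sqrt{\alpha_e/\alpha_f}\,,\qquad v_e=\sqrt{\alpha_e}\,p_e\,.
\end{equation}
The matrix $b$ is polynomial in the sector variables, and $1+b^Tb\ge1$. It follows that
\begin{equation}
I=M\,e^{-W}\prod_{f\notin T}\alpha_f^{-D/2}\,,\qquad W=v^T(1+bb^T)^{-1}v+\sum_e\alpha_em_e^2\,,
\end{equation}
where $M$ is a function analytic on the closed cube, divided by a monomial.

If $W\neq0$, let $j$ be the last line with $p_j\ne0$ or $m_j\neq0$. Then $W/\alpha_j$ is analytic and strictly positive on the closed cube. Hence $e^{-W}$ is smooth there, and it vanishes with all its derivatives at $y_i=0$ if $j\notin\gamma_{i-1}$. Since $T$ contains a spanning forest of every $\gamma_{i-1}$, this is the case exactly if $\gamma_{i-1}$ is not MM. For the same reason $\gamma_i$ has $L_{\gamma_i}$ lines outside $T$. The sector integral thus takes the form
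\begin{equation}
\int_0^1\prod_{j\le r}\frac{2\,dx_j}{x_j}\,x_j^{\,n_j+2s_{\gamma_j}}\prod_{j>r}\frac{2\,dy_j}{y_j}\,y_j^{\,n_j-2s_{G/\gamma_{j-1}}}\;F(x,y)\,,
\label{eq:sector}
\end{equation}
with integers $n_j$ and a function $F$ which is smooth on the closed cube and holomorphic near $\eps=\delta=0$.

We continue eq.~\eqref{eq:sector} by Taylor expanding $F$ in each variable. The linear forms in the exponents are distinct, so the poles near the origin are simple. The residue at $s_{\gamma_j}=0$ is the integral over the other variables of the coefficient of $x_j^{-n_j}$ in $F$. The residue at $s_{G/\gamma_{j-1}}=0$ is minus the corresponding integral of the coefficient of $y_j^{-n_j}$, and it vanishes unless $\gamma_{j-1}$ is MM.

Now collect all sectors with $\gamma_j=\gamma$ and $j\le r$. The variables $x_1,\dots,x_{j-1}$ run through the sectors of the projective parameter space of $\gamma$, and the others run through the sectors of $G/\gamma$. The required coefficient is the term of degree zero under $\alpha_e\to x^2\alpha_e$, $e\in\gamma$. To find it, rescale the loop momenta $l$ of $\gamma$ by $1/x$. A line of $\gamma$ then contributes
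\begin{equation}
\alpha_e\big[(l_e+x\,u_e)^2+x^2m_e^2\big]
\end{equation}
to the exponent, where $u_e$ is the momentum flowing through it from outside. The quadratic form stays positive at $x=0$, so we may expand in $x$ under the Gaussian integral. This is the Schwinger representation of the Taylor expansion of the propagators of $\gamma$, and the term of degree zero is the one which is logarithmic in $l$.

For an LTVG $H$, let us define $\rho(H)$ on $s_H=0$ as the sector by sector integral of its Schwinger integrand, with the largest parameter set to one. The collected sectors then give $\rho(\gamma)*G/\gamma$. The IR residues follow in the same way. If $\gamma$ is MM, we route the external momenta inside it, scale the parameters of $G/\gamma$ by $1/y^2$ and its loop momenta by $y$, and expand in $y$. This gives $-\gamma*\rho(G/\gamma)$. If the graph being scaled has no loops, all terms have positive degree in its parameters and there is no pole. This proves (B).

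To prove (A), give unit mass to a line $e$ of $H$ which is not a bridge. Integrating over $q_e$ last, we obtain
\begin{equation}
P_e(H)\int_0^\infty du\,\frac{u^{\nu_e-s_H-1}}{(1+u)^{\nu_e}}=P_e(H)\,\frac{\Gamma(s_H)\,\Gamma(\nu_e-s_H)}{\Gamma(\nu_e)}\,.
\end{equation}
The residue at $s_H=0$ is $P_e(H)$. By eq.~\eqref{eq:res} it is also $\rho(H)$, because the empty subgraph is no longer MM. If $H$ has a bridge, the massive graph has a scaleless factor, so $\rho(H)=0$. Finally, the Schwinger integrand of a total derivative is the Gaussian integral of a total derivative. It vanishes for all $\alpha$, and so does $\rho$.

\section{Counting chains}
\label{app:count}
We prove eq.~\eqref{eq:count} by encoding a chain as an orientation of the lines. The idea is that of the active partitions of Gioan and Las Vergnas \cite{GLV}. We use the following theorem \cite{LEC}: if a 1VI graph has at least two lines, and $e$ is a line joining the vertices $u$ and $v$, then there is an acyclic orientation with $u$ as its only source and $v$ as its only sink. In it every line lies on a directed path from $u$ to $v$.

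Consider a non-vanishing chain of $\Delta(G)$, with pivots $e_1>e_2>\dots$. Its layers are 1VI. We orient each of them as in the theorem, with $e$ the pivot, and then reverse the pivot. Every line of the layer now lies on a directed cycle, and every directed cycle passes through the pivot. A layer with a single line has these properties automatically.

By induction on $i$, every line of $\gamma_i$ lies on a directed cycle in $\gamma_i$. Indeed, the components of $\gamma_{i-1}$ are then strongly connected, so directed cycles of $H_i$ lift to $\gamma_i$. Conversely, let $H_j$ be the last layer met by a directed cycle of $G$. The cycle projects to a closed directed walk in $H_j$ and so contains $e_j$, which is the first line of $\gamma_j$. The pivots are therefore exactly the first lines of the directed cycles, and $\gamma_i$ is the union of the directed cycles whose first line is at least $e_i$. The orientation determines the chain, which gives the bound $2^n$.

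For $\tD(G)$ the pivots increase. We first subdivide each line into two consecutively numbered lines, so that the theorem applies to every layer, and we orient the layers without reversing the pivots. A directed cut is the non-empty set of lines leaving a set of vertices which no line enters. Within a layer it separates the source from the sink, and so contains the pivot.

Each $G/\gamma_{i-1}$ is acyclic, because a directed cycle would project to a closed directed walk in the last layer it meets. Each of its lines thus lies in a directed cut, which is also a directed cut of $G$. Conversely, let $H_j$ be the first layer met by a directed cut of $G$. The cut induces a directed cut of $H_j$ and so contains $e_j$, which is the first line of $G/\gamma_{j-1}$. Hence the pivots are the first lines of the directed cuts, and $G\setminus\gamma_{i-1}$ is the union of the directed cuts whose first line is at least $e_i$. This gives the bound $2^{2n}=4^n$.

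In eq.~\eqref{eq:Rstar} each line belongs to $\gamma$, to $\gamma'/\gamma$ or to $G/\gamma'$. The total number of chains is therefore at most $(2+1+4)^n=7^n$.

\end{document}
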